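\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\sfZ{\mathsf Z}
\newcommand\DR{\mathrm{DR}}
\newcommand\IC{\mathrm{IC}}
\newcommand\gr{\mathrm{gr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ch{\operatorname{ch}}

\begin{document}

\title{The superconformal index of a symplectic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barns-Graham and Dorey define the superconformal index of a hyperk\"ahler cone using the cohomology of differential forms on a symplectic resolution. They predict that it does not depend on the resolution.

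First, we prove this for all projective symplectic resolutions of all symplectic cones. In fact, each cohomology group is independent of the resolution.

Then, we decompose the cohomology into simple $\mathfrak{sl}(1|2)$-modules and determine the atypical ones. We prove a further bound, required by unitarity of the full superconformal algebra, for several classes of cones. Finally, we give a monopole formula for the index of a toric hyperk\"ahler cone.
\end{abstract}
\maketitle

\section{Introduction}

Quantum mechanics on a hyperk\"ahler cone has the superconformal symmetry $\mathfrak{osp}(4^*|4)$ \cite{Sin}. For instanton moduli spaces, this model appears in the light-cone description of the six-dimensional $(2,0)$ theory \cite{ABS}. Since the cone is singular, its spectrum has to be regularized. In 2018, Dorey-Singleton \cite{DS} and Barns-Graham-Dorey \cite{BD} proposed to count BPS states on a symplectic resolution. See also \cite{DZ} for the growth of these counts. The proposal gives an invariant of the cone only if the answer is independent of the resolution. Evidence for this was given in \cite{BD}.

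Let $Y$ be a conical symplectic variety of dimension $2d$. Thus $Y$ is normal and affine, $\C[Y]$ is non-negatively graded with $\C[Y]_0=\C$, and the symplectic form $\omega$ is homogeneous. As for hyperk\"ahler cones, we require $\omega$ to have weight $2$. Let $G$ be a connected reductive group acting on $(Y,\omega)$ and commuting with $\C^*$. By a \emph{resolution} we mean a $\C^*\times G$-equivariant projective symplectic resolution $\pi\colon X\to Y$.

The \emph{BPS cohomology} of $X$ consists of the groups
$$
\cH^{p,q}(X):=H^q(X,\Omega^p_X)=\bigoplus_{w\in\Z}\cH^{p,q}_w(X),
$$
where $w$ is the $\C^*$-weight. They are finitely generated graded $\C[Y]$-modules, so each weight space is a finite-dimensional representation of $G$. Up to sign conventions, the \emph{superconformal index} is
\begin{equation}\label{def:Z}
\sfZ_X:=\sum_{p,q,w}(-1)^{p+q}\,y^{p-d}\,\tau^{w-p+d}\,\ch_G\cH^{p,q}_w(X).
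\end{equation}
We work with these algebraic definitions throughout.

\subsection{Independence of the resolution}

Our first result proves the prediction of Barns-Graham-Dorey, before any cancellation takes place in \eqref{def:Z}.

\begin{theorem}\label{thm:indep}
For any two resolutions $X,X'$ of $Y$ and all $p,q$, there is a $\C^*\times G$-equivariant isomorphism
$$
\cH^{p,q}(X)\cong\cH^{p,q}(X').
$$
In particular, $\sfZ_X=\sfZ_{X'}$.
\end{theorem}

We therefore write $\sfZ_Y:=\sfZ_X$.

The closest earlier result is due to Arbesfeld-Kool-Laarakker \cite{AKL}. They prove that the equivariant Euler characteristics $\chi(\Omega^p)$ agree for Nakajima quiver varieties related by variation of GIT stability. This implies $\sfZ_X=\sfZ_{X'}$ for such pairs. They ask whether the individual groups agree for instanton moduli spaces, and Theorem \ref{thm:indep} shows that they do. It also applies where no quiver description is available, for example to Slodowy varieties of any type and to resolved Coulomb branches. Kaledin's derived equivalences \cite{Kal2} compare only the sums $\bigoplus_{p-q=i}\cH^{p,q}$.

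As in \cite{GS,Fu,AKL}, we recover differential forms from the direct image of the constant Hodge module. We compare the two direct images using a one-parameter deformation, a possibility mentioned in \cite{AKL} for quiver varieties.

\subsection{Multiplets}

BPS states are expected to form representations of a little superalgebra $\mathfrak{sl}(1|2)$, whose even part is $\mathfrak{sl}_2\oplus\C R$. In Section \ref{sec:super} we describe its action on $\cH^{\bullet,q}=\bigoplus_p\cH^{p,q}$. The weight of $\cH^{p,q}_w$ for $\mathfrak{sl}_2$ is $p-d$, and $R$ acts on it by $w-p+d$.

Let $\chi_n=y^n+y^{n-2}+\cdots+y^{-n}$, with $\chi_{-1}=0$. For integers $r\geq n\geq0$, denote by $S_{r,n}$ the simple module whose lowest $R$-eigenspace has eigenvalue $r$ and $\mathfrak{sl}_2$-character $\chi_n$. Its supercharacter is
$$
I_{r,n}=\begin{cases}
\tau^n(\chi_n-\tau\chi_{n-1}) & \text{if } r=n,\\
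\tau^r(1-\tau y)(1-\tau y^{-1})\chi_n & \text{if } r>n.
\end{cases}
$$

\begin{theorem}\label{thm:mult}
Let $0\leq m\leq d$. There is an isomorphism of $\mathfrak{sl}(1|2)\times G$-modules
$$
\cH^{\bullet,d-m}(X)\cong \big(S_{m,m}\otimes H^{2d-2m}(X,\C)\big)\oplus\bigoplus_{n=0}^{m-1}\bigoplus_{r>n}S_{r,n}\otimes U^m_{r,n},
$$
where the finite-dimensional $G$-modules $U^m_{r,n}$ only depend on $Y$. The groups $\cH^{\bullet,q}(X)$ vanish for $q>d$. Hence
$$
\sfZ_Y=\sum_{m=0}^d b_{2d-2m}(X)\,I_{m,m}+\sum_{0\leq n<m\leq d}\ \sum_{r>n}(-1)^{m-n}\ch_G(U^m_{r,n})\,I_{r,n}.
$$
\end{theorem}

At the level of the index, the expansion in the $I_{r,n}$ and the count of the terms $I_{m,m}$ by Borel-Moore homology appear in \cite{BD}.

In a unitary multiplet of the full algebra $\mathfrak{osp}(4^*|4)$, the BPS states satisfy the stronger inequality $r\geq m$, cf.~\cite{Sin,DS}. For the BPS cohomology, this \emph{unitarity bound} reads
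\begin{equation}\label{eqn:bound}
H^q(X,\Omega^p_X)_w=0\quad\text{for all } w<p-q.
\end{equation}
By Theorem \ref{thm:indep}, it is a property of $Y$.

\begin{theorem}\label{thm:bound}
The bound \eqref{eqn:bound} holds for the following varieties, with their standard conical actions:
\begin{enumerate}
\item smooth hypertoric varieties;
\item projective symplectic resolutions of quotients of symplectic vector spaces by finite groups;
\item preimages of Slodowy slices under the Springer resolution;
\item cotangent bundles of partial flag varieties of any type.
\end{enumerate}
\end{theorem}

For the full flag variety, this also follows from Bezrukavnikov-Lachowska's description of the Hochschild cohomology of the small quantum group \cite{BL}. We do not prove \eqref{eqn:bound} for general hyperk\"ahler cones, or for instantons of higher rank. Theorems \ref{thm:indep} and \ref{thm:mult} do not depend on it.

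\subsection{A monopole formula}

Localization formulae for $\sfZ_X$ involve the fixed points of a chosen resolution. For toric hyperk\"ahler cones, we obtain a formula which involves no such choice.

Let $a_1,\ldots,a_\ell\in\Z^d$ be non-zero vectors which span $\Z^d$, such that any $d$ linearly independent ones form a $\Z$-basis. Let $Y$ be the Hamiltonian reduction of $T^*\C^\ell$ by the kernel of $(\C^*)^\ell\to(\C^*)^d=:G$, where all coordinates of $T^*\C^\ell$ have weight $1$. We call $J\subset\{1,\ldots,\ell\}$ \emph{independent} if the vectors $(a_i)_{i\in J}$ are linearly independent.

\begin{theorem}\label{thm:toric}
We have
$$
\sfZ_Y=\sum_{J\ \mathrm{independent}}\left(\frac{(1-\tau y)(1-\tau y^{-1})}{\tau^2-1}\right)^{d-|J|}\sum_{\substack{\lambda\in\Z^d\\ a_i\cdot\lambda=0\ (i\in J)}}z^\lambda\,\tau^{\sum_{i=1}^\ell|a_i\cdot\lambda|}.
$$
\end{theorem}

For $J=\varnothing$, the inner sum is the one in the monopole formula of Cremonesi-Hanany-Zaffaroni \cite{CHZ} for the Hilbert series of $Y$.

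\section{Hodge modules on the cone}

In this section, we express the BPS cohomology in terms of a single filtered $\mathcal D$-module on a vector space. We then show that this module only depends on $Y$.

\subsection{Direct images}

Put $H=\C^*\times G$. Choose a finite $H$-equivariant morphism $Y\to V$ to a representation of $H$, for example a closed embedding. Let $f\colon X\to V$ be its composition with $\pi$.

We use algebraic right $\mathcal D$-modules. For a filtered $\mathcal D$-module $(\cM,F)$ on a smooth variety, the complex $\gr^F_k\DR(\cM)$ has the term $\gr^F_{k-j}\cM\otimes\Lambda^jT$ in degree $-j\leq0$. The constant Hodge module $\Q^H_X[2d]$ has underlying module $K_X$, and
$$
\gr^F_{-p}\DR(K_X)=\Omega^p_X[2d-p].
$$

By Kaledin \cite{Kal1}, the map $\pi$ is semismall. So $f_*\Q^H_X[2d]$ is a pure Hodge module, concentrated in degree zero. Let $(\cM_X,F)$ be its filtered $\mathcal D_V$-module.

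\begin{proposition}\label{prop:DR}
There are $H$-equivariant isomorphisms
$$
\cH^{p,q}(X)\cong H^{p+q-2d}\,\Gamma\big(V,\gr^F_{-p}\DR(\cM_X)\big).
$$
\end{proposition}

\begin{proof}
We use two results of Saito \cite[2.3.7, Th\'eor\`eme 1]{Sai}. First, $\gr^F\DR$ commutes with proper direct image of filtered $\mathcal D$-modules. Second, the filtered direct image $f_+(K_X,F)$ is strict, because $f$ is projective. It is therefore canonically isomorphic to its only cohomology module $(\cM_X,F)$. We obtain a canonical isomorphism
$$
Rf_*\Omega^p_X[2d-p]\cong\gr^F_{-p}\DR(\cM_X).
$$
Now take hypercohomology on the affine variety $V$. The construction is functorial for automorphisms of the morphism $f$, so the resulting isomorphism commutes with each element of $H$.
\end{proof}

The module $\cM_X$ is strongly $H$-equivariant, being a direct image of such a module. This means that $\operatorname{Lie}(H)$ acts on $\Gamma(V,\cM_X)$ through the corresponding vector fields in $\mathcal D_V$. Since $H$ is connected, we have the following standard fact.

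\begin{lemma}\label{lem:equiv}
Every $\mathcal D_V$-linear map between strongly $H$-equivariant modules is $H$-equivariant.
\end{lemma}

\subsection{Deformation}

We recall a theorem of Namikawa \cite{Nam1,Nam2}. Let $\cY\to B_Y$ be the universal graded Poisson deformation of $Y$, and $\cX\to B_X$ that of $X$. Both bases are affine spaces, and $\cX\to B_X$ is smooth. There is a finite surjective map $B_X\to B_Y$, under which only $0$ maps to $0$, and a projective morphism
$$
\cX\to\cY\times_{B_Y}B_X.
$$
This morphism restricts to $\pi$ over $0$. It is an isomorphism over a dense open subset $B_X^\circ\subset B_X$.

\begin{proposition}\label{prop:same}
For any two resolutions $\pi\colon X\to Y$ and $\pi'\colon X'\to Y$, there is an isomorphism of Hodge modules $\pi_*\Q^H_X[2d]\cong\pi'_*\Q^H_{X'}[2d]$.
\end{proposition}

\begin{proof}
Choose an irreducible component of $B_X\times_{B_Y}B_{X'}$ which dominates $B_Y$. It is finite and surjective over $B_Y$. Hence it contains $(0,0)$ and dominates both factors. Choose an irreducible curve in it which passes through $(0,0)$ and meets $B_X^\circ\times B_{X'}^\circ$. After normalizing and shrinking, we obtain a smooth pointed curve $(C,0)$ and projective morphisms over $C$
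$$
\cX_C\xrightarrow{\ \Pi\ }\cY_C\xleftarrow{\ \Pi'\ }\cX'_C.
$$
They restrict to $\pi,\pi'$ over $0$ and are isomorphisms over $C\setminus0$. Shrinking further, we choose a coordinate on $C$ which vanishes only at $0$. Let $g$ be its pull-back to $\cY_C$.

Let $\IC$ be the intermediate extension to $\cY_C$ of the constant Hodge module on the smooth variety $\cY_C\setminus Y$. By the decomposition theorem,
$$
\Pi_*\Q^H_{\cX_C}[2d+1]\cong\IC\oplus\mathcal K,
$$
where $\mathcal K$ is a sum of shifts of Hodge modules supported on $Y=g^{-1}(0)$.

The vanishing cycle functor $\phi_g$ commutes with proper direct image. The function $g\circ\Pi$ is smooth along its zero fibre, so $\phi_g$ annihilates the left-hand side. On the other hand, $\phi_g\mathcal K\cong\mathcal K$. Therefore $\mathcal K=0$.

Proper base change along $i\colon Y\hookrightarrow\cY_C$ now gives $\pi_*\Q^H_X[2d]\cong i^*\IC[-1]$. The same argument applies to $\pi'$.
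\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Proposition \ref{prop:same} gives an isomorphism $(\cM_X,F)\cong(\cM_{X'},F)$. It is $H$-equivariant by Lemma \ref{lem:equiv}. It thus identifies the graded de Rham complexes term by term and equivariantly. The theorem follows from Proposition \ref{prop:DR}.
\end{proof}

\section{The little superalgebra}\label{sec:super}

In this section, we prove Theorem \ref{thm:mult}. We first collect the vanishing results which restrict the possible composition factors.

\subsection{Vanishing}

Part (1) of the next lemma goes back to Kaledin \cite{Kal3}. The method used for (2) and (3) is that of Teleman \cite{Tel}.

\begin{lemma}\label{lem:van}
The following hold.
\begin{enumerate}
\item $\cH^{p,q}=0$ unless $|p-d|\leq d-q$.
\item $\cH^{p,q}_w=0$ for $w<0$.
\item $\cH^{p,q}_0=0$ for $p\neq q$, and $\cH^{q,q}_0\cong H^{2q}(X,\C)$ as $G$-modules.
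\end{enumerate}
\end{lemma}

\begin{proof}
The complex in Proposition \ref{prop:DR} lies in non-positive degrees, so $\cH^{p,q}=0$ for $p+q>2d$. The symplectic form gives $\Omega^p_X\cong\Omega^{2d-p}_X$, and (1) follows.

The components $Z$ of $X^{\C^*}$ are smooth and projective. Their attracting sets $X_Z$ form the Bia\l ynicki-Birula stratification of $X$. Write $\Omega_X|_Z=\Omega_Z\oplus A\oplus B$, where $A$ has positive weights and $B$ has negative weights. The codimension of $X_Z$ is $c_Z=\operatorname{rk}B$.

The local cohomology $H^q_{X_Z}(\Omega^p_X)$ is the abutment of a spectral sequence, finite in each weight, whose terms in total degree $q$ are
$$
H^{q-c_Z}\big(Z,\ \Lambda^p(\Omega_Z\oplus A\oplus B)\otimes\det B^*\otimes\Sym(A\oplus B^*)\big).
$$
Since $\Lambda^jB\otimes\det B^*\cong\Lambda^{c_Z-j}B^*$, all weights here are non-negative. This proves (2). The weight zero part is $H^{q-c_Z}(Z,\Omega_Z^{p-c_Z})$, so
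\begin{equation}\label{eqn:BB}
\dim\cH^{p,q}_0\leq\sum_Z h^{p-c_Z,\,q-c_Z}(Z).
\end{equation}

The Bia\l ynicki-Birula stratification is perfect. Hence the right-hand sides of \eqref{eqn:BB} add up to $\dim H^*(X,\C)$. The left-hand sides add up to at least this number, because the weight zero part of the Hodge-de Rham spectral sequence converges to $H^*(X,\C)$. So \eqref{eqn:BB} is an equality and this spectral sequence degenerates in weight zero.

By Hodge symmetry on $Z$, the number $\dim\cH^{p,q}_0$ is symmetric in $p,q$. It vanishes for $q>p$ by (1). This proves (3).
\end{proof}

\subsection{The action}

Let $E$ be the vector field generating the $\C^*$-action. Consider the following $\C$-linear endomorphisms of the sheaf $\bigoplus_p\Omega^p_X$:
\begin{itemize}
\item $N=p-d$, $L=\omega\wedge$, and the contraction $\Lambda$ with the Poisson bivector, normalized so that $[L,\Lambda]=N$;
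\item the Lie derivative $\mathcal L_E$, and $R=\mathcal L_E-N$;
\item the de Rham differential $\partial$, and $\delta=[\Lambda,\partial]$;
\item the contraction $\iota$ with $E$, and $\epsilon=[\iota,L]=(\iota\omega)\wedge$.
\end{itemize}

The operators $L,N,\Lambda$ form an $\mathfrak{sl}_2$-triple. It commutes with $R$, because $\omega$ has weight $2$. Since $[L,\partial]=0$ and $[\Lambda,\iota]=0$, the pairs $(\partial,\delta)$ and $(\epsilon,\iota)$ are $\mathfrak{sl}_2$-doublets. The first lowers $R$ by one and the second raises $R$ by one.

The relations $\partial^2=\iota^2=0$ imply, by $\mathfrak{sl}_2$-equivariance, that all anticommutators within a doublet vanish. Moreover,
$$
\{\partial,\iota\}=R+N,\quad \{\partial,\epsilon\}=2L,\quad \{\delta,\iota\}=2\Lambda,\quad \{\delta,\epsilon\}=R-N.
$$
The first two identities follow from Cartan's formula, and the last two follow from them by applying $[\Lambda,-]$. These are the relations of $\mathfrak{sl}(1|2)$. We obtain an action on each $\cH^{\bullet,q}$ which commutes with $G$.

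We recall the finite-dimensional $\mathfrak{sl}(1|2)$-modules on which $R$ is diagonalizable \cite{SNR,Kac}. Let $V_n$ be the simple $\mathfrak{sl}_2$-module with character $\chi_n$. Let $R$ act on it by $r\in\C$, and let $\partial,\delta$ act by zero. The induced module
$$
K_{r,n}=\Lambda^\bullet(\epsilon,\iota)\otimes V_n
$$
has a unique simple quotient $S_{r,n}$, and every simple module is of this form.

If $r\notin\{n,-n-2\}$, then $K_{r,n}=S_{r,n}$. Such a module is called \emph{typical}, and it splits off from any module of which it is a composition factor. As an $\mathfrak{sl}_2$-module, $S_{n,n}=V_n\oplus V_{n-1}$, where $R$ acts by $n$ and $n+1$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The vanishing for $q>d$ is contained in Lemma \ref{lem:van}(1). Put $q=d-m$.

The $R$-eigenspaces of $\cH^{\bullet,q}$ are finite-dimensional. By the Poincar\'e-Birkhoff-Witt theorem, $\cH^{\bullet,q}$ is therefore a union of finite-dimensional submodules. Let $S_{r,n}$ be a composition factor of one of them. The lowest weight vector of $V_n\subset S_{r,n}$ has $p=d-n$ and $w=r-n$. So $r\geq n$ by Lemma \ref{lem:van}(2).

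If $r>n$, then $S_{r,n}$ is typical and contains $V_{n+1}$. Lemma \ref{lem:van}(1) gives $n+1\leq m$. If $r=n$, then $w=0$, and Lemma \ref{lem:van}(3) gives $n=m$.

After splitting off the typical factors, we are left with a module all of whose composition factors are $S_{m,m}$. It is generated by its eigenspace $R=m$, which is a sum of copies of $V_m$ annihilated by $\partial,\delta$. Each copy generates a quotient of $K_{m,m}$. The eigenspace $R=m$ of such a quotient is a single $V_m$, so the quotient has only one composition factor. We conclude that $\cH^{\bullet,q}$ is semisimple.

The operator $\mathcal L_E=R+N$ has a one-dimensional kernel on $S_{m,m}$, and no kernel on $S_{r,n}$ for $r>n$. The multiplicity space of $S_{m,m}$ is thus $\cH^{q,q}_0\cong H^{2q}(X,\C)$.

The other multiplicity spaces are determined by the $G$-modules $\cH^{p,q}_w$, by induction on $r$. So they only depend on $Y$, by Theorem \ref{thm:indep}. Finally, the sign $(-1)^{p+q}$ equals $(-1)^{m-n}$ on $V_n\subset S_{r,n}$. This gives the formula for $\sfZ_Y$.
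\end{proof}

\section{The unitarity bound}

In this section, we prove Theorem \ref{thm:bound}. We give two criteria for \eqref{eqn:bound}. The first uses tilting bundles, and the second transfers the bound from one resolution to another.

\begin{proposition}\label{prop:tilt}
Suppose that $X$ has a $\C^*$-equivariant tilting generator whose endomorphism algebra $A$ is non-negatively graded, with $A_0$ semisimple. Then \eqref{eqn:bound} holds.
\end{proposition}

\begin{proof}
Derived Morita invariance and the Hochschild-Kostant-Rosenberg theorem give
$$
HH_i(A)\cong HH_i(X)\cong\bigoplus_{p-q=i}\cH^{p,q}(X).
$$
Both isomorphisms are functorial for automorphisms, so they preserve weights.

Since $A_0$ is a separable algebra, $HH_*(A)$ is computed by the normalized Hochschild complex relative to $A_0$. Its term in degree $i\geq0$ is a quotient of $A\otimes(A_{>0})^{\otimes i}$. This term has weights at least $i$.
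\end{proof}

\begin{proposition}\label{prop:summand}
For $j=1,2$, let $X_j\to Y_j$ be a resolution and $Y_j\to V$ a finite $\C^*$-equivariant morphism. Suppose that every simple summand of the $\mathcal D_V$-module $\cM_{X_1}$ occurs in $\cM_{X_2}$. If \eqref{eqn:bound} holds for $X_2$, then it holds for $X_1$.
\end{proposition}

\begin{proof}
Let $2d_j=\dim X_j$. We use the decomposition theorem for semismall maps \cite{dCM}. It states that the Hodge module of $\cM_{X_j}$ is a sum of terms
$$
\IC_{\overline S}(\mathcal L)\big(\tfrac12\dim S-d_j\big).
$$
Here $S\subset V$ is a relevant stratum and $\mathcal L$ is the permutation local system on the top-dimensional components of the fibres, with Hodge type $(0,0)$.

Every morphism between such rational local systems is a morphism of variations of Hodge structure. Taking $\C$-linear combinations, we see that $(\cM_{X_j},F)$ is a direct sum of filtered simple modules. Moreover, isomorphic summands for $j=1,2$ have filtrations which differ by a Tate twist by $c=d_2-d_1$.

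By Proposition \ref{prop:DR} and Lemma \ref{lem:equiv}, a summand which contributes to $\cH^{p,q}_w(X_1)$ therefore contributes to $\cH^{p+c,q+c}_w(X_2)$. The difference $p-q$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
In the first three cases, tilting generators as in Proposition \ref{prop:tilt} are known.

For hypertoric varieties, there is one with a Koszul endomorphism algebra, for the grading in which coordinates have weight $1$ \cite{MW,SVdB}. For a resolution of $W/\Gamma$, a Procesi bundle has graded endomorphism algebra $\C[W]\rtimes\Gamma$ \cite{BK,Los}. For preimages of Slodowy slices, Bezrukavnikov-Mirkovi\'c \cite{BM} construct one whose endomorphism algebra is Koszul for the Kazhdan action. This last case includes the Springer resolution itself.

For (4), let $V$ be the Lie algebra, $X_1$ the cotangent bundle of the partial flag variety, and $X_2$ the Springer resolution. By Borho-MacPherson \cite{BoM}, the direct image of the shifted constant sheaf of $X_1$ is a summand of the Springer sheaf. So Proposition \ref{prop:summand} applies.
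\end{proof}

\section{Toric cones}

In this section, we prove Theorem \ref{thm:toric}. For a smooth variety $M$ with a $\C^*\times G$-action, we write
$$
\chi(M):=\sum_p(-v)^p\chi(M,\Omega^p_M),
$$
where $\tau$ records the $\C^*$-weight. Thus $\sfZ_X=v^{-d}\chi(X)$ at $v=y/\tau$.

\subsection{Reduction to a toric variety}

We recall the following from \cite{HS}. A hypertoric resolution $X$ of $Y$ is the zero fibre of a smooth map $\widetilde X\to\C^{\ell-d}$, whose components are $G$-invariant of weight $2$. Here $\widetilde X$ is the Lawrence toric variety. Its fan is a unimodular subdivision of the cone
$$
\mathcal C=\Big\{(k,\xi)\in\mathbb R_{\geq0}^\ell\times\mathbb R^d \,:\, \xi\in\sum_i[0,k_i]\,a_i\Big\},
$$
with rays $(e_i,a_i)$ and $(e_i,0)$. The Koszul complex and the conormal sequence give
\begin{equation}\label{eqn:ci}
\chi(X)=\varphi^{d-\ell}\chi(\widetilde X),\qquad \varphi:=\frac{1-v\tau^2}{1-\tau^2}.
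\end{equation}

Resolve $\Omega^p_{\widetilde X}$ by logarithmic forms on the torus orbit closures. These are trivial bundles, and the structure sheaves of the orbit closures have no higher cohomology. Hence only lattice points $u\in\mathcal C^\vee$ contribute to $\chi(\widetilde X)$, and the coefficient of $u$ is
\begin{equation}\label{eqn:face}
\sum_{\sigma\subset u^\perp}v^{\dim\sigma}(1-v)^{\ell+d-\dim\sigma}=(1-v)^{\ell+d}\sum_{(k,\xi)\in\mathcal C\cap u^\perp\cap\Z^{\ell+d}}v^{\sum_i k_i}.
\end{equation}
Here $\sigma$ runs over cones of the fan. The equality holds because these cones are unimodular and all rays satisfy $\sum_i k_i=1$. This kind of resummation appears in work of Borisov-Libgober \cite{BoL}.

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Lattice points $u\in\mathcal C^\vee$ correspond to pairs $(\lambda,\nu)\in\Z^d\times\Z_{\geq0}^\ell$. The values of $u$ on the two rays with index $i$ are $\nu_i+\max(\pm a_i\cdot\lambda,0)$. The character of $u$ is
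$$
z^\lambda\,\tau^{\sum_i(|a_i\cdot\lambda|+2\nu_i)}.
$$

On the face $\mathcal C\cap u^\perp$, we have $k_i=0$ whenever $\nu_i>0$. For fixed $k$, the vector $\xi$ ranges over a lattice translate of the zonotope $\sum_{i\in P}[0,k_i]a_i$, where
$$
P=\{i \,:\, \nu_i=0,\ a_i\cdot\lambda=0\}.
$$
By unimodularity, this zonotope has $\sum_J\prod_{i\in J}k_i$ lattice points, where $J$ runs over the independent subsets of $P$ \cite{Sta}. So \eqref{eqn:face} equals
$$
(1-v)^{d+\#\{i\,:\,\nu_i>0\}}\sum_{J\subset P\ \mathrm{independent}}\Big(\frac{v}{1-v}\Big)^{|J|}.
$$

Now fix $\lambda$ and $J$, and sum over $\nu$. Each $i\notin J$ contributes the factor $1+(1-v)\tau^2/(1-\tau^2)=\varphi$. By \eqref{eqn:ci},
$$
\chi(X)=\sum_{J\ \mathrm{independent}}v^{|J|}\big((1-v)\varphi\big)^{d-|J|}\sum_{\substack{\lambda\in\Z^d\\ a_i\cdot\lambda=0\ (i\in J)}}z^\lambda\,\tau^{\sum_i|a_i\cdot\lambda|}.
$$
Divide by $v^d$ and set $v=y/\tau$. Then $(1-v)\varphi/v$ becomes $(1-\tau y)(1-\tau y^{-1})/(\tau^2-1)$, and the theorem follows.
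\end{proof}

\end{document}
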